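\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}


\title{Compact Nash sets with no algebraic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq 2$ we construct a compact real algebraic hypersurface in $\R^{d+1}$ with two connected components, neither of which is $C^1$ diffeomorphic to a real algebraic set. Hence a compact Nash set need not be Nash isomorphic to a real algebraic set. We also show that the product of a compact Nash manifold $N$ with every compact Nash set has an algebraic model if and only if $N$ bounds.
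\end{abstract}

\maketitle

We give a negative answer to the algebraization problem for compact Nash sets up to Nash isomorphism. By the theorem of Nash and Tognoli \cite{nash}, \cite{tognoli}, every compact Nash manifold is Nash isomorphic to a real algebraic set. We show that this fails for singular sets, already for surfaces in $\R^3$, and that it still fails if the isomorphism is only required to be of class $C^1$ (Theorem \ref{main}).

The earlier results on this problem are positive. By Artin and Mazur \cite{AM}, a compact Nash set is Nash isomorphic to a union of connected components of an algebraic set, so the question is whether the other components can be removed. There is no local obstruction, even for embedded germs (Bochnak and Kucharz \cite{BK}). Tancredi and Tognoli \cite{TT} removed the extra components after taking a product with a sphere, and Ghiloni and Tancredi \cite{GT1} removed them for sets with suitable symmetries. The state of the problem is surveyed in \cite{GT2}. We determine exactly which manifolds can replace the sphere in the theorem of Tancredi and Tognoli (Theorem \ref{products}).

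As in Whitney's example of an analytic germ that is not algebraic \cite{whitney}, we use the cross ratios of sheets meeting along the singular locus. Whitney's cross ratios satisfy a transcendental relation. Ours satisfy an algebraic relation, but they cover only one of its two real components, and they cover it once. This is ruled out for an algebraic set by a parity argument.

By a variety over $\R$ we mean a reduced complex quasiprojective variety $W$ defined over $\R$, and $W(\R)$ denotes its set of real points. The Zariski closure in $\C^p$ of a real algebraic set $Y\subset\R^p$ is denoted by $Y_\C$. Bordism is unoriented. Our general reference for Nash functions is \cite{BCR}.

\section{Real fibers of an algebraic map}
\label{fibers}

\begin{defn}\label{nashset}
A \emph{Nash set} is the zero set of a Nash function $\R^p\to\R$, that is, of an analytic function with semialgebraic graph. A map between subsets of Euclidean spaces is of class $C^1$ (resp.\ analytic, Nash) if near each point it is the restriction of such a map on an open set. A bijection which has this property together with its inverse is a \emph{$C^1$ diffeomorphism} (resp.\ an \emph{analytic isomorphism}, a \emph{Nash isomorphism}).
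\end{defn}

If $f$ and $h$ are Nash functions with no common zero, then
\begin{equation}\label{separate}
\{f=0,\ h>0\}=\{\sqrt{f^2+h^2}-h=0\},
\end{equation}
and the function on the right is Nash. In particular, if a hyperplane misses an algebraic set, then the part of the set on either side of it is a Nash set.

Our obstruction rests on the following classical facts (\emph{cf.}\ \cite{AK}). Note that $E(\R)$ is allowed to be disconnected.

\begin{prop}\label{parity}
Let $\mu:W\to E$ be a morphism of varieties over $\R$, with $E$ nonsingular and irreducible. There is a nonempty Zariski open subset $E^\circ\subset E$, defined over $\R$, with the following properties.
\begin{enumerate}
\item[(a)] If $\dim W\leq\dim E$, then the fibers of $\mu$ over $E^\circ$ are finite, and the number of real points of $\mu^{-1}(e)$ has the same parity for all $e\in E^\circ(\R)$.
\item[(b)] If $W$ is nonsingular of pure dimension and $\mu$ is proper, then the sets $\mu^{-1}(e)(\R)$, $e\in E^\circ(\R)$, are closed manifolds, and they are all bordant.
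\end{enumerate}
\end{prop}

\begin{proof}
(a) Choose $E^\circ$ so that the complex fibers over it all have the same finite cardinality. Over a real point, the nonreal points of the fiber come in conjugate pairs.

(b) Choose $E^\circ$ so that $\mu$ is a submersion over it. Since $E^\circ$ is connected, the complex fibers over $E^\circ$ are all diffeomorphic. By a theorem of Conner and Floyd (\cite{CF}, \S 24), a compact complex manifold with an antiholomorphic involution is bordant to $M\times M$, where $M$ is the fixed point set. So the square of the bordism class of the real fiber is independent of $e$. The bordism ring is a polynomial ring over $\Z/2$ \cite{thom}, so squaring is injective.
\end{proof}

\section{Cross ratios of sheets}
\label{sheets}

Fix an integer $d\geq 2$ and put $r=d+3$. Let
\begin{equation*}
\Lambda=\{\lambda\in\C^d\ |\ 0,1,\lambda_1,\dots,\lambda_d\text{ are distinct}\}.
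\end{equation*}
For $\lambda\in\C^d$ consider the $r$ linear forms in two variables $u$, $z$,
\begin{equation}\label{forms}
\ell_1=z,\quad \ell_2=u,\quad \ell_3=u+z,\quad \ell_{3+j}=u+\lambda_jz\quad(1\leq j\leq d).
\end{equation}

\begin{defn}\label{pencil}
A \emph{pencil} in a real or complex vector space is an ordered $r$-tuple $(P_1,\dots,P_r)$ of distinct subspaces of the same dimension $n$, whose intersection has dimension $n-1$ and whose sum has dimension $n+1$. Its \emph{modulus} is the unique $\lambda\in\Lambda$ such that $P_i=\{\ell_i(u,z)=0\}$ for all $i$, for some pair of independent linear forms $u$, $z$ on the sum.
\end{defn}

A pencil determines $r$ distinct points of a projective line, and $\lambda_j$ is a cross ratio of $P_1,P_2,P_3,P_{3+j}$. Thus the modulus is preserved by injective linear maps and by complexification. It is a morphism, defined over $\R$, on the variety of pencils of $n$-planes in $\C^p$.

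Reordering a pencil gives an action of the symmetric group $\Sym_r$ on $\Lambda$ by automorphisms defined over $\R$. The cycle $(123)$ changes the cross ratio $\lambda_1$, so the kernel of the action does not contain the alternating group. Since $r\geq 5$, the kernel is trivial. Therefore a general point of $\Lambda(\R)$ has trivial stabilizer, and we may fix an open ball $U\subset\Lambda(\R)$ such that
\begin{equation}\label{free}
\sigma U\cap U=\emptyset\quad\text{for all }\sigma\in\Sym_r,\ \sigma\neq 1.
\end{equation}

The \emph{tangent cone} of a set $S\subset\R^p$ at $x\in S$ is the set of limits of sequences $t_i(x_i-x)$, where $t_i>0$, $x_i\in S$ and $x_i\to x$. A $C^1$ diffeomorphism $\varphi:S\to S'$ induces a linear isomorphism between the spans of the tangent cones at $x$ and at $\varphi(x)$, and this isomorphism carries one cone onto the other. Indeed, the differentials of local extensions of $\varphi$ and $\varphi^{-1}$ map the cones into each other, and their composites restrict to the identity on the cones.

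A $C^1$ diffeomorphism gives no control on the complexification of an algebraic set, which may have further, nonreal sheets. We keep track of the real sheets by means of the normalization.

\begin{prop}\label{branches}
Let $Y\subset\R^p$ be a real algebraic set which has local dimension $n$ at every point. Let $C$ be the singular locus of $Y_\C$, and let $\nu:\hat Y\to Y_\C$ be the normalization. There exist a closed subvariety $F\subset C$ of dimension at most $n-2$, and a morphism $a\mapsto P_a$ from $D=\nu^{-1}(C\setminus F)$ to the Grassmannian of $n$-planes in $\C^p$, both defined over $\R$, with the following properties. Let $c$ be a real point of $C\setminus F$, and let $a_1,\dots,a_k$ be the real points of $\nu^{-1}(c)$. Then
\begin{enumerate}
\item[(a)] the germ $(Y,c)$ is homeomorphic to the germ at the origin of the product of $\R^{n-1}$ with the cone on $2k$ points;
\item[(b)] the tangent cone of $Y$ at $c$ is $Q_1\cup\dots\cup Q_k$, where $Q_i$ is either $P_{a_i}(\R)$ or a closed half-space in it.
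\end{enumerate}
\end{prop}

\begin{proof}
The variety $Y_\C$ has pure dimension $n$. The map $\nu$ is finite, and $\hat Y$ is nonsingular in codimension one. So we can choose $F$ such that $C\setminus F$ is nonsingular of pure dimension $n-1$ or empty, $\hat Y$ is nonsingular along $D$, the reduced variety $D$ is \'etale over $C\setminus F$, and the ideal $I$ of $C$ in $\C^p$ generates an invertible ideal $J$ on $\hat Y$ near $D$. The dual of the surjection
\begin{equation*}
\nu^*(I/I^2)|_D\to J|_D
\end{equation*}
assigns to each $a\in D$ a line in the normal space $\C^p/T_{\nu(a)}C$. Let $P_a$ be the preimage of this line in $\C^p$.

Now let $a\in D$ be real and let $c=\nu(a)$. Choose local analytic coordinates $(t,w)$ on $\C^p$ at $c$ with $C=\{w=0\}$, and $(t,s)$ on $\hat Y$ at $a$ with $D=\{s=0\}$, compatible with conjugation. Then
\begin{equation}\label{localform}
\nu(t,s)=(t,\,s^mh(t,s)),\qquad h(0,0)\neq 0,
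\end{equation}
for some $m\geq 1$, and $P_a$ is spanned by $T_cC$ and $(0,h(0,0))$. The image under $\nu$ of the real points near $a$ has tangent cone $P_a(\R)$ if $m$ is odd, and a half-space in $P_a(\R)$ if $m$ is even.

The map $\nu$ is proper, and it is an isomorphism over $Y_\C\setminus C$. Hence every point of $Y\setminus C$ near $c$ has exactly one preimage, which is a real point near one of $a_1,\dots,a_k$. In particular $k\geq 1$. Thus near $c$ the set $Y$ is the union of the images of $2k$ real half-spaces $\{\pm s\geq 0\}$. These are embedded by $\nu$, and they meet exactly along their common boundary $C(\R)$. This proves (a) and (b).
\end{proof}

\section{A hypersurface with two components}
\label{example}

Let $b$ be the center of the ball $U$. For $\delta>0$ put
\begin{equation*}
g(\lambda)=G\Big(\frac{\lambda-b}{\delta}\Big),\qquad
G(x)=(x_1^2-1)(x_1^2-4)+x_2^2+\dots+x_d^2,
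\end{equation*}
and let $E=\{g=0\}\subset\C^d$. Since the quartic in $x_1$ has simple roots, $E$ is nonsingular and irreducible. Its real points form two spheres,
\begin{equation*}
E(\R)=O_+\sqcup O_-,
\end{equation*}
where $\pm(\lambda_1-b_1)>0$ on $O_\pm$. We fix $\delta$ so small that $E(\R)\subset U$.

Substitute $u=g(\lambda)$ in the forms \eqref{forms}. For $\varepsilon>0$ we obtain polynomials on $\R^{d+1}$,
\begin{equation*}
f_i(\lambda,z)=g(\lambda)^2+z^2-\varepsilon\,\ell_i(g(\lambda),z),\qquad 1\leq i\leq r.
\end{equation*}
Let $S_i=\{f_i=0\}\subset\R^{d+1}$, and let
\begin{equation*}
Z=\{f_1f_2\cdots f_r=0\}=S_1\cup\dots\cup S_r .
\end{equation*}
For $x\in Z$ let $k(x)$ be the number of sets $S_i$ which contain $x$.

\begin{prop}\label{structure}
Suppose $\varepsilon$ is sufficiently small.
\begin{enumerate}
\item[(a)] The set $Z$ is compact. It has two connected components $X_\pm\supset O_\pm\times\{0\}$, which are separated by the hyperplane $\lambda_1=b_1$.
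\item[(b)] The $S_i$ are smooth, pairwise transverse hypersurfaces. Near a point $x$ with $k(x)\geq 2$, all pairs of hypersurfaces $S_i$ through $x$ have the same intersection.
\item[(c)] We have $k(x)=r$ if and only if $x=(\lambda,0)$ with $\lambda\in E(\R)$. In this case $(T_xS_1,\dots,T_xS_r)$ is a pencil of modulus $\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Cauchy--Schwarz inequality, on $Z$ we have
\begin{equation*}
g^2+z^2\leq\varepsilon^2(2+|\lambda|^2).
\end{equation*}
Since $g$ grows at least quadratically, $Z$ stays in a bounded set as $\varepsilon\to 0$, and $g$ and $z$ are $O(\varepsilon)$ on $Z$.

Choose tubular coordinates $(\theta,u)$ near $E(\R)$ in $\R^d$, with $\theta\in E(\R)$ and $u=g$, and put $(u,z)=\varepsilon(u',z')$. As $\varepsilon\to 0$, the function $f_i/\varepsilon^2$ of $(\theta,u',z')$ converges, with all derivatives on compact sets, to
\begin{equation*}
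u'^2+z'^2-\ell_i(u',z'),
\end{equation*}
where $\ell_i$ is taken with $\lambda=\theta$. For fixed $\theta$ these functions define $r$ circles through the origin with distinct tangent lines there, so any two of the circles are transverse. It follows that for small $\varepsilon$ the $S_i$ are smooth and pairwise transverse, and that each $S_i$ has one connected component near $O_+\times\{0\}$ and one near $O_-\times\{0\}$. Every $S_i$ contains $E(\R)\times\{0\}$. This gives (a).

For distinct $i,j\geq 2$, the difference $\ell_i-\ell_j$ is the product of $z$ with a function that has no zero on $U$. Hence
\begin{equation*}
S_i\cap S_j=\{z=0,\ g=0\}\cup\{z=0,\ g=\varepsilon\},
\end{equation*}
independently of $i$ and $j$. The hypersurface $S_1$ contains the first of these two sets and misses the second. Together with transversality, this gives (b) and the first assertion of (c). Finally, at a point $(\lambda,0)$ with $g(\lambda)=0$ we have $df_i=-\varepsilon\,\ell_i(dg,dz)$, which gives the modulus.
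\end{proof}

We fix such an $\varepsilon$. By \eqref{separate}, $X_+$ and $X_-$ are compact connected Nash sets of dimension $d$. For $d=2$ each of them is a union of five tori in $\R^3$ through a common circle.

\begin{thm}\label{main}
Neither $X_+$ nor $X_-$ is $C^1$ diffeomorphic to a real algebraic subset of any Euclidean space. In particular, in every dimension $d\geq 2$ there is a compact Nash set which is not Nash isomorphic to a real algebraic set.
\end{thm}

\begin{proof}
The two cases are alike. Suppose that $\varphi:X_+\to Y$ is a $C^1$ diffeomorphism onto a real algebraic set. Then $Y$ has local dimension $d$ everywhere, and we use the notation of Proposition \ref{branches} with $n=d$.

Let $c=\varphi(x)$ be a real point of $C\setminus F$, and let $a_1,\dots,a_k$ be the real points above it. By \ref{branches}(a), the $d$th local homology group of $Y$ at $c$ has rank $2k-1$. By \ref{structure}(b), that of $X_+$ at $x$ has rank $2k(x)-1$. Thus $k=k(x)$. The tangent cone of $Y$ at $c$ is the union of the $k$ distinct $d$-planes $d\varphi(T_xS_i)$, where $S_i\ni x$. By \ref{branches}(b), each of these planes is one of $P_{a_1}(\R),\dots,P_{a_k}(\R)$. Counting, we conclude:

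\smallskip
\noindent $(*)$ \emph{The map $a\mapsto P_a(\R)$ is a bijection from the real points of $\nu^{-1}(c)$ to the planes $d\varphi(T_xS_i)$, where $S_i\ni x$.}
\smallskip

Let $W\subset D^r$ be the set of $(a_1,\dots,a_r)$ such that $\nu(a_1)=\dots=\nu(a_r)$ and $(P_{a_1},\dots,P_{a_r})$ is a pencil whose modulus lies in $E$. This is a locally closed subvariety defined over $\R$, and the modulus is a morphism
\begin{equation*}
\mu:W\to E.
\end{equation*}
The map $W\to C$ has finite fibers, so $\dim W\leq d-1=\dim E$.

We determine the real points of $W$. Let $w\in W(\R)$ lie over $c=\varphi(x)$. By $(*)$ we have $k(x)=r$, so $x=(\lambda,0)$ with $\lambda\in O_+$. Moreover the pencil of $w$ is a reordering of the complexification of $(d\varphi(T_xS_1),\dots,d\varphi(T_xS_r))$ by some $\sigma\in\Sym_r$. By \ref{structure}(c), $\mu(w)=\sigma\lambda$. Now $\lambda$ and $\mu(w)$ both lie in $E(\R)\subset U$, so $\sigma=1$ by \eqref{free}. Thus $\mu(w)=\lambda$, and by $(*)$ the point $w$ is determined by $\lambda$. We have shown that $\mu$ maps $W(\R)$ injectively into $O_+$.

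Conversely, let $\lambda\in O_+$. Since $Y$ is not a manifold at $c=\varphi(\lambda,0)$, we have $c\in C$. If $c\notin F$, then $(*)$ provides a real point of $W$ with modulus $\lambda$. As $\dim F\leq d-2$, this is the case for all $\lambda$ in a dense open subset of the $(d-1)$-manifold $O_+$.

So the fibers of $\mu$ have exactly one real point over a dense open subset of $O_+$, and none over $O_-$. Both of these sets are Zariski dense in $E$. This contradicts Proposition \ref{parity}(a).
\end{proof}

Let $A=\{f=0\}\subset\R^n$ be a compact Nash set. Choose $R$ such that $|x|<R$ on $A$, and put
\begin{equation}\label{sphere}
\Sigma=\{(x,t)\ |\ |x|^2+t^2=R^2\},\qquad f_\Sigma=\sqrt{f^2+t^2}-t .
\end{equation}
Then $f_\Sigma$ is a Nash function on the $n$-sphere $\Sigma$, and the projection maps its zero set onto $A$ by a Nash isomorphism. Taking $A=X_+$ we obtain the following.

\begin{cor}\label{functions}
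For every $n\geq 3$ there is a Nash function $f$ on $S^n$ such that $f\circ\varphi$ is not regular for any $C^1$ diffeomorphism $\varphi$ from a nonsingular real algebraic set onto $S^n$.
\end{cor}

\begin{rem}
Ghiloni and Tancredi \cite{GT2} conjecture that every compact Nash set is semialgebraically \emph{homeomorphic} to a real algebraic set. Theorem \ref{main} does not decide this weaker form of the problem, since cross ratios are not topological invariants. The conjecture holds in dimension at most three (see \cite{GT2}, \S 1). So for surfaces the topological problem and the $C^1$ problem have opposite answers.
\end{rem}

\section{Products with manifolds}
\label{prod}

By \cite{TT}, the obstruction of Section \ref{example} disappears when $X_+$ is multiplied by a sphere. We now show that for a product $X_+\times N$ it becomes the bordism class of $N$. For this we need a version of Proposition \ref{branches} which holds at every point, so we work with analytic isomorphisms.

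\begin{prop}\label{analytic}
Let $V$ be a variety over $\R$ in which $V(\R)$ is Zariski dense. Suppose that every germ of $V(\R)$ is a finite union of germs of $n$-dimensional real analytic submanifolds, its \emph{sheets}. Let $\nu:\hat V\to V$ be the normalization, and let $\hat V^\circ$ be the open set on which $\hat V$ is nonsingular and $\nu$ is an immersion. Then $V$ has pure dimension $n$, and the real points of $\hat V^\circ$ above $c\in V(\R)$ correspond bijectively to the sheets at $c$. Near such a point, $\nu$ maps $\hat V^\circ(\R)$ isomorphically onto the corresponding sheet.
\end{prop}

\begin{proof}
Since $V(\R)$ is Zariski dense and has local dimension $n$ everywhere, $V$ has pure dimension $n$. The points of $\nu^{-1}(c)$ correspond to the irreducible components of the complex analytic germ $(V,c)$, and the points in $\hat V^\circ$ correspond to the nonsingular components. The complexification of a sheet is a nonsingular component which is invariant under conjugation. Conversely, the real part of such a component is the germ of an $n$-dimensional analytic submanifold contained in $V(\R)$, so it is one of the sheets.
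\end{proof}

\begin{thm}\label{products}
Let $N$ be a nonempty compact Nash manifold of pure dimension, without boundary. The following are equivalent.
\begin{enumerate}
\item[(1)] The manifold $N$ is the boundary of a compact smooth manifold.
\item[(2)] For every compact Nash set $A$, the product $A\times N$ is Nash isomorphic to a real algebraic set.
\item[(3)] The product $X_+\times N$ is analytically isomorphic to a real algebraic set.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). As in \eqref{sphere}, we regard $A$ as the zero set of a Nash function $f_\Sigma$ on a sphere $\Sigma$. By the Artin--Mazur theorem (\cite{BCR}, 8.4.4), we may identify $\Sigma$, by a Nash diffeomorphism, with a connected component of a nonsingular real algebraic set $V$, in such a way that $f_\Sigma$ is the restriction of a polynomial $q$. By (1), the map
\begin{equation*}
\psi:\Sigma\times N\to\Sigma\subset V
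\end{equation*}
is null-bordant. We apply the Nash--Tognoli theorem for maps (\cite{AK}, 2.8.4) in the following form. If a smooth map $\psi:M\to V$ from a closed manifold is null-bordant, then there are a nonsingular real algebraic set $M'$, a diffeomorphism $h:M'\to M$ and a regular map $\rho:M'\to V$ such that $\rho\circ h^{-1}$ is arbitrarily $C^\infty$ close to $\psi$.

For $M=\Sigma\times N$ and a close approximation, $\rho$ takes values in $\Sigma$ and $(\rho,\operatorname{pr}_N\circ\, h)$ is a diffeomorphism. Approximate $\operatorname{pr}_N\circ\, h$ by a Nash map $\eta:M'\to N$, using polynomial approximation and a Nash tubular neighborhood of $N$. Then $(\rho,\eta):M'\to\Sigma\times N$ is a Nash diffeomorphism. It carries the real algebraic set $\{q\circ\rho=0\}$ onto $A\times N$. This proves (2), and (2) clearly implies (3).

Assume (3), and let $\varphi:X_+\times N\to Y$ be an analytic isomorphism onto a real algebraic set. Proposition \ref{analytic} applies to $Y_\C$. The sheets of $Y$ are the images of the germs of the manifolds $S_i\times N$. For $a\in\hat Y^\circ$ let $P_a$ be the image of the differential of $\nu$ at $a$. Let $W\subset(\hat Y^\circ)^r$ be the variety of $(a_1,\dots,a_r)$ such that $\nu(a_1)=\dots=\nu(a_r)$ and $(P_{a_1},\dots,P_{a_r})$ is a pencil whose modulus lies in $E$. Let $\mu:W\to E$ be the modulus.

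For $(\lambda,y)\in O_+\times N$, the $r$ sheets at $\varphi(\lambda,0,y)$, taken in their given order, define a point $s(\lambda,y)\in W(\R)$ of modulus $\lambda$. These are all the real points of $W$. Indeed, by \ref{structure}(c) no other point of $Y$ lies on $r$ sheets, and by \eqref{free} no other order gives a modulus in $E(\R)$. The map $s$ is analytic, and it has an analytic left inverse induced by $\varphi^{-1}\circ\nu$. Hence $W(\R)$ is an analytic submanifold isomorphic to $O_+\times N$, and $\mu$ corresponds to the projection onto $O_+$.

Now apply Proposition \ref{analytic} to the Zariski closure of $W(\R)$ in $W$. We obtain a nonsingular variety $W'$ of pure dimension, mapping to $E$, with $W'(\R)\cong O_+\times N$ over $E$. By compactification and resolution of singularities \cite{hironaka}, $W'$ is a dense open subset of a nonsingular variety $\bar W$ over $\R$ which is proper over $E$. The set $W'(\R)$ is dense in the manifold $\bar W(\R)$, because its complement has smaller dimension. It is also compact, so $\bar W(\R)=W'(\R)$.

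Thus the real fibers of $\bar W\to E$ are copies of $N$ over $O_+$, and they are empty over $O_-$. By Proposition \ref{parity}(b), $N$ bounds.
\end{proof}

\begin{example}
Let $N$ consist of $k$ points. Then Theorem \ref{products} says that the disjoint union of $k$ copies of $X_+$ is Nash isomorphic to a real algebraic set if and only if $k$ is even.
\end{example}

\begin{example}
A closed surface bounds if and only if its Euler characteristic is even. Thus $X_+\times\R\mathbb{P}^2$ is not Nash isomorphic to a real algebraic set, whereas the product of $X_+$ with the Klein bottle is. The Klein bottle is the blow-up of $\R\mathbb{P}^2$ at a point. So a compact Nash set with no algebraic model can acquire one after a single blow-up.
\end{example}

\end{document}
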